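\documentclass{article}
\usepackage[round]{natbib}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Var{\mathrm{Var}}
\def\SURE{\mathrm{SURE}}
\def\CB{\mathrm{CB}}
\def\AC{\mathrm{AC}}
\def\CCB{\mathrm{CCB}}

\title{Risk Estimation at the Original Noise Level\\
for Arbitrary Estimators of a Normal Mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The coupled bootstrap of Oliveira, Lei, and Tibshirani is unbiased for the risk
of any estimator of a normal mean, but at an inflated noise level. We study the
risk at the original level. We first show that the noiseless limit of the
coupled bootstrap is unbiased whenever any unbiased risk estimator exists. This
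happens exactly when the estimator of the mean has an integrable weak
divergence. We also characterize when the variance stays bounded in this limit,
answering a question of those authors. We then remove all conditions on the
estimator. From $O(\log n)$ evaluations of an arbitrary measurable rule, a
clipped coupled bootstrap estimates its risk $R$ with mean squared error at most
$C(V+\sqrt n\,\sigma^2R+n\sigma^4)$, where $V$ is the variance of the loss and
$C$ is an absolute constant. None of the three terms can be dropped. The
coefficient $\sqrt n$ is optimal up to a power of $\log n$, even among methods
with complete knowledge of the rule and unlimited computation.
\end{abstract}

\section{Introduction}

Many estimators in use involve selection, tuning, or other steps that make them
discontinuous and hard to analyze. It is therefore useful to have risk estimates
whose guarantees do not depend on how the estimator was built. This paper asks
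how much can be guaranteed in the normal means model.

We observe $Y\sim N(\theta,\sigma^2I_n)$, with $\sigma^2$ known. For a measurable
function $g:\R^n\to\R^n$, denote the loss, the risk, and the variance of the
loss by
\[
L=\|g(Y)-\theta\|^2,\qquad R=\E[L],\qquad V=\Var(L),
\]
where $\|\cdot\|$ is the Euclidean norm. The goal is to estimate $R$ from $Y$,
possibly with auxiliary randomness. By rescaling, we take $\sigma=1$ from now
on. We write $Y_\alpha$ for a draw from $N(\theta,(1+\alpha)I_n)$.

\subsection{SURE and the coupled bootstrap}

For weakly differentiable $g$, under moment conditions, \citet{stein1981} showed
that
\begin{equation}\label{eq:sure}
\SURE(g)=\|Y-g(Y)\|^2+2(\nabla\cdot g)(Y)-n
\end{equation}
is unbiased for $R$. Building on \citet{tian2020}, \citet{olt} studied a method
that needs no derivatives. Given $\alpha>0$ and independent vectors
$\omega^1,\dots,\omega^B\sim N(0,I_n)$, their coupled bootstrap (CB) estimator is
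\[
\CB_\alpha(g)=\frac1B\sum_{b=1}^B\Big(\big\|Y-\omega^b/\sqrt\alpha
-g(Y+\sqrt\alpha\,\omega^b)\big\|^2-\|\omega^b\|^2/\alpha\Big)-n .
\]
They prove two main facts. For every $g$, this estimator is unbiased for
$R_\alpha=\E\|g(Y_\alpha)-\theta\|^2$. And if $g$ is weakly differentiable, with
Stein's moment conditions holding at an inflated noise level, then
$\CB^\infty_\alpha(g)=\E[\CB_\alpha(g)\mid Y]$ converges almost surely to
$\SURE(g)$ as $\alpha\to0$ (their Theorem 2).

\subsection{What can be said about the original risk?}

The first fact covers every $g$ but changes the target, and the second keeps the
target but restricts $g$. This leaves two questions. For exactly which $g$ does
the limit $\alpha\to0$ succeed? And how accurately can $R$ be estimated when $g$
is unrestricted?

For the second question, we seek a bound in terms of $n$, $R$, and $V$ alone.
These describe how $g$ behaves on the data we actually have. The difficulty is
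that the coupled bootstrap runs $g$ on noisier data, where it may behave much
worse.

\subsection{Proposed estimator}

Draw a single $\omega\sim N(0,I_n)$, independent of $Y$, and form the antithetic
version of the coupled bootstrap, due to \citet{liu2024}:
\[
\AC_\alpha(g)=\frac12\sum_{\pm}\big\|Y\mp\omega/\sqrt\alpha
-g(Y\pm\sqrt\alpha\,\omega)\big\|^2-\|\omega\|^2/\alpha-n .
\]
Let $K=\lceil\frac14\log_2n\rceil+2$, $\alpha_j=2^{-j}n^{-1/2}$, and
$\tau_j=2^jn^{1/4}$. Define preliminary estimates of $\sqrt R$ by
\[
S_j=\sqrt{\max\{\AC_{\alpha_j}(g),0\}},\quad j=0,\dots,K-1,
\qquad S_K=\|Y-g(Y)\|.
\]
Starting from $\hat S_K=S_K$, for $j=K-1,\dots,0$ let
\begin{equation}\label{eq:clip}
\hat S_j=\text{the point of }[\hat S_{j+1}-\tau_j,\ \hat S_{j+1}+\tau_j]
\text{ closest to }S_j .
\end{equation}
The \emph{clipped coupled bootstrap} estimator is $\CCB(g)=\hat S_0^2$. It has no
tuning parameters and evaluates $g$ at most $\frac12\log_2n+7$ times. As $j$
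grows, $S_j$ becomes more variable, but it is less likely to involve a point that
is atypical for $Y$. The recursion lets each level limit the damage that the
next, more precise one can do.

\subsection{Summary of contributions}

\begin{itemize}
\item In Section \ref{sec:limit}, we replace the hypotheses of the noiseless
limit theorem by necessary and sufficient ones, both for unbiasedness and for
bounded variance.
\item In Section \ref{sec:upper}, we prove that
$\E(\CCB(g)-R)^2\le C(V+\sqrt n\,R+n)$ for all $n$, $\theta$, and $g$.
\item In Section \ref{sec:lower}, we prove that no method improves the
coefficient $\sqrt n$ by more than a power of $\log n$.
\item In Section \ref{sec:discussion}, we describe what remains open. Proofs of
the theorems are in the appendix.
\end{itemize}

\subsection{Related work}

\citet{liu2024} show that antithetic draws keep the variance bounded as
$\alpha\to0$ when $g$ is weakly differentiable. \citet{clp2026} prove that,
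among equicorrelated schemes, antithetic correlation is necessary for this. They
also bound the variance due to randomization for piecewise smooth $g$. These
results hold $n$ and $g$ fixed as $\alpha\to0$.

For growing $n$, the closest result to ours is that of \citet{tian2020}. She
obtains mean squared error $O(n^{3/2})$ for least squares after model selection,
under sparsity and approximation conditions. Theorem \ref{thm:upper} gives this
rate for every $g$ with $R=O(n)$ and $V=O(n^{3/2})$. \citet{bellec2021} analyze
the accuracy of SURE for weakly differentiable $g$, and \citet{deledalle2013}
give a consistent risk estimate for hard-thresholding. \citet{luo2024} prove
limits on assumption-free risk evaluation in a different setting, with i.i.d.\
data from an unknown distribution and black-box access to the algorithm.

Several of our tools are borrowed. Deriving Stein's formula from a weak notion
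of divergence is standard \citep{fourdrinier2012}. The recursion \eqref{eq:clip}
is in the spirit of \citet{lepski1990}. The lower bound uses random coding near
capacity \citep[see][]{ppv2010}, composed with itself much as majority functions
are in the study of noise sensitivity \citep{mossel2003}. It also uses sums over
self-avoiding paths \citep{massoulie2014,hopkins2017} and the
information-percolation bound of \citet{abbe2020}.

\section{Noiseless limit}\label{sec:limit}

We say that $g$ has \emph{weak divergence} $d$ if $d$ is locally integrable and
\[
\int d(y)\psi(y)\,dy=-\int\langle g(y),\nabla\psi(y)\rangle\,dy
\quad\text{for all }\psi\in C_c^\infty(\R^n).
\]
No individual partial derivative of $g$ needs to exist. For such $g$, we define
$\SURE(g)$ by \eqref{eq:sure} with $d$ in place of $\nabla\cdot g$. Expanding the
square gives $\CB^\infty_\alpha(g)=t_\alpha(Y)+2d_\alpha(Y)-n$, where
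\[
t_\alpha(y)=\E\|y-g(y+\sqrt\alpha\,\omega)\|^2,\qquad
d_\alpha(y)=\alpha^{-1/2}\,\E\langle\omega,g(y+\sqrt\alpha\,\omega)\rangle .
\]

\begin{theorem}\label{thm:limit}
Let $g$ be measurable.
\begin{enumerate}[(a)]
\item If $R<\infty$ and $g$ has a weak divergence, then
$\CB^\infty_\alpha(g)\to\SURE(g)$ almost surely as $\alpha\to0$.
\item Suppose $R<\infty$ for all $\theta$ in a nonempty open set $\Theta$. There
is a (possibly randomized) estimator that is unbiased for $R$ on $\Theta$ if and
only if $g$ has a weak divergence $d$ with $\E|d(Y)|<\infty$ for all
$\theta\in\Theta$. In that case the limit in (a) is unbiased, and it is the only
nonrandomized unbiased estimator, up to null sets.
\item Fix $\theta$, and suppose $\E\|g(Y_\beta)\|^4<\infty$ for some $\beta>0$.
If $g$ has a weak divergence $d$ with $\E[d(Y)^2]<\infty$, then the convergence
in (a) holds in $L^2$, and
\begin{equation}\label{eq:dom}
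\E\Big[\sup_{0<\alpha\le\alpha_*}d_\alpha(Y)^2\Big]<\infty
\quad\text{for some }\alpha_*>0 .
\end{equation}
Otherwise, \eqref{eq:dom} fails and $\Var(\CB^\infty_\alpha(g))\to\infty$ as
$\alpha\to0$.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:limit}.

\begin{remark}
Condition \eqref{eq:dom} is the domination condition of
\citet[Section 4.3]{olt}, who use the same fourth moment assumption. They ask
when it holds, and whether it can hold without weak differentiability. Part (c)
answers the first question. The answer to the second is no for $n=1$, and yes
for $n\ge2$. Indeed, $g(y)=1\{y_1>y_2\}\,(1,1,0,\dots,0)$ is constant along the
direction in which it points, so it has weak divergence zero, although $g_1$
jumps in $y_1$ and $g_2$ jumps in $y_2$.
\end{remark}

\begin{remark}
The distributional divergence of hard-thresholding has a nonzero singular part.
By (b), its risk has no unbiased estimator of any kind. A method for arbitrary
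$g$ must therefore be biased, which is why we turn to mean squared error.
\end{remark}

\section{Error bound for arbitrary estimators}\label{sec:upper}

Our main result needs no smoothness or stability of $g$, and no moments at an
inflated noise level.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that, for every $n\ge1$, every
$\theta\in\R^n$, and every measurable $g$ with $R<\infty$,
\begin{equation}\label{eq:upper}
\E\big(\CCB(g)-R\big)^2\le C\big(V+\sqrt n\,R+n\big).
\end{equation}
\end{theorem}

The proof is in Appendix \ref{app:upper}. By Jensen's inequality, the bound also
holds for an average of $\CCB(g)$ over several draws of $\omega$.

\begin{remark}
Dividing \eqref{eq:upper} by $R^2$ shows that, along any sequence of problems,
$\CCB(g)/R\to1$ in $L^2$ as soon as $L/R\to1$ in $L^2$ and $R/\sqrt n\to\infty$.
\end{remark}

\begin{remark}
For no choice of $\alpha=\alpha(n)$ and $B=B(n)$ does $\CB_\alpha$ satisfy
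\eqref{eq:upper}. Take $\theta=0$ and $g(y)=(e^{ay_1^2/2},0,\dots,0)$ with
$a=1/(4+2\alpha)$. Then $V<\infty$, because $a<1/4$. But $\CB^\infty_\alpha(g)$
grows in $y_1$ like $e^{ay_1^2/(1-2a\alpha)}=e^{y_1^2/4}$, so its second moment
is infinite. By Jensen's inequality, the same is true for finite $B$, with
independent or antithetic draws.
\end{remark}

\section{Lower bound}\label{sec:lower}

For a fixed projection, SURE has variance $O(R+n)$. One might suspect that the
extra factor of $\sqrt n$ in \eqref{eq:upper} comes from adding noise, or from
evaluating $g$ only a few times. The next result shows that it is intrinsic.

\begin{theorem}\label{thm:lower}
There are absolute constants $c,C>0$ with the following property. For every
$n\ge2$, $A\ge1$, and $\rho\ge16n$, there are a bounded measurable $g$ and a
finite set $\Theta\subset\R^n$, on which $\rho\le R\le4\rho$, such that every
(possibly randomized) estimator $\hat R$ satisfies
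\[
\E(\hat R-R)^2\ \ge\ AV+\frac{c\sqrt n}{A^7(\log 2n)^C}\,R
\qquad\text{for some }\theta\in\Theta .
\]
\end{theorem}

The estimator $\hat R$ may depend on $g$ and $\Theta$ in any way. Letting
$\rho\to\infty$, we see that a guarantee of the form $AV+\kappa_nR+b_n$ for all
$g$ and $\theta$, with $A$ constant, forces
$\kappa_n\gtrsim\sqrt n/(\log 2n)^C$, whatever $b_n$ may be. Taking $\rho=16n$
shows that the obstruction is already present when the risk is of order $n$.

The proof, in Appendix \ref{app:lower}, hides a random sign in $\theta$. The sign
cannot be guessed reliably from $Y$. Yet it is close to an affine function of
$\theta$, whose coefficients depend on $Y$ and whose slope has norm about
$n^{-1/4}$. We then build $g$ so that its loss reproduces this affine function.

\begin{remark}
The other two terms in \eqref{eq:upper} are needed for classical reasons. For
$V$, take $g(y)=(M1\{y_1>0\},0,\dots,0)$ with $M\to\infty$. The risks at
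$\theta=0$ and $\theta=(1,0,\dots,0)$ differ by order $M^2$, so any estimator has
mean squared error $\gtrsim M^4$ at one of them, while $R=O(M^2)$.

For $n$, take $g=0$, and suppose $\E(\hat R-R)^2\le C\sqrt n\,R+b$ for all
$\theta$. Let $\theta$ be uniform on $\{\pm\sqrt{\rho/n}\}^n$, with
$\rho=4C\sqrt n$. Under this mixture, $\E[\hat R]\ge\rho/2-\sqrt b$. Its
likelihood ratio against $\theta=0$ has second moment
$\cosh^n(\rho/n)\le e^{8C^2}$, so Cauchy-Schwarz gives
$\E[\hat R]\le e^{4C^2}\sqrt b$. Hence $b\gtrsim n$.
\end{remark}

\section{Discussion}\label{sec:discussion}

If the original risk can be estimated without bias, then the noiseless limit of
the coupled bootstrap does so. In general, the clipped coupled bootstrap attains
the error bound $C(V+\sqrt n\,R+n)$. This is a worst-case guarantee. We have not
optimized $C$, and for a well-behaved $g$, SURE can be more accurate.

Two gaps remain. We have not removed the logarithmic factor between Theorems
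\ref{thm:upper} and \ref{thm:lower}. It comes from losing a constant in each of
about $\log\log n$ steps of the construction. We also do not know the best
coefficient of $R$ when the coefficient $A$ of $V$ may grow polynomially in $n$,
and we do not expect the exponent $7$ to be sharp.

\appendix

\section{Proof of Theorem \ref{thm:limit}}\label{app:limit}

In this appendix only, constants may depend on $n$ and $\beta$. Let
$\phi_\alpha$ be the $N(0,\alpha I_n)$ density, and let $\mathcal M$ be the
Hardy-Littlewood maximal operator. We use three standard facts
\citep[Chapters I and III]{estein1970}: $\mathcal M$ is bounded on $L^2(\R^n)$;
$|f|*\phi_\alpha\le\mathcal Mf$; and $f*\phi_\alpha\to f$ at every Lebesgue point
of an integrable $f$.

Fix a smooth $\chi:\R^n\to[0,1]$ that equals $1$ for $\|z\|\le1/2$ and $0$ for
$\|z\|\ge1$, and put $\chi_h(z)=\chi(z/h)$. We have
\[
d_\alpha(y)=-\int\langle g(y+z),\nabla\phi_\alpha(z)\rangle\,dz
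=\nabla\cdot(g*\phi_\alpha)(y).
\]
Note that $\phi_\alpha\le C\phi_{2\alpha}$, and that for $\|z\|\ge h/2$,
\[
\|\nabla\phi_\alpha(z)\|\le\frac2h\,\frac{\|z\|^2}{\alpha}\,\phi_\alpha(z)
\le\frac Ch\,\phi_{2\alpha}(z).
\]
If $g$ has weak divergence $d$, then splitting
$\phi_\alpha=\chi_h\phi_\alpha+(1-\chi_h)\phi_\alpha$ gives, for any $h>0$,
\begin{equation}\label{eq:split}
\Big|d_\alpha(y)-\int d(y+z)\chi_h(z)\phi_\alpha(z)\,dz\Big|
\le\frac Ch\int_{\|z\|\ge h/2}\|g(y+z)\|\,\phi_{2\alpha}(z)\,dz .
\end{equation}

\paragraph{Part (a).}
Take $h=1$. The integral on the left in \eqref{eq:split} tends to $d(y)$ at every
Lebesgue point of $d$. Since $R<\infty$, we have
$\int(1+\|g(y+z)\|^2)\phi_{1/2}(z)\,dz<\infty$ for all $y$. On $\|z\|\ge1/2$, the
kernel $\phi_{2\alpha}$ tends to zero and is at most $C\phi_{1/2}$ for small
$\alpha$. So the right side tends to zero by dominated convergence. The same
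splitting shows that $g*\phi_\alpha\to g$ and $\|g\|^2*\phi_\alpha\to\|g\|^2$
almost everywhere. Hence $t_\alpha(y)\to\|y-g(y)\|^2$ almost everywhere.

\paragraph{Part (b).}
On $\Theta$, we have $R=\E\|Y-g(Y)\|^2+2\E\langle Y-\theta,g(Y)\rangle-n$. Thus,
for a function $d$, the statistic $\|Y-g(Y)\|^2+2d(Y)-n$ is unbiased if and only
if $d(Y)$ is integrable and
\begin{equation}\label{eq:steinid}
\E[d(Y)]=\E\langle Y-\theta,g(Y)\rangle\quad\text{for all }\theta\in\Theta .
\end{equation}
An integrable weak divergence satisfies \eqref{eq:steinid}: use the test function
$\chi_h(y)\phi_1(y-\theta)$ and let $h\to\infty$.

Conversely, suppose an unbiased estimator exists. Its conditional expectation
given $Y$ defines a function $d$ satisfying \eqref{eq:steinid}. Translate so that
$0\in\Theta$. For $\theta$ in a ball around the origin,
\[
\int\big(d(y)-y^\top g(y)+\theta^\top g(y)\big)e^{\theta^\top y}\phi_1(y)\,dy=0,
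\]
and the integrals of $d$, $y^\top g$, and $g$ each converge absolutely. The left
side is therefore holomorphic in the tube over this ball, and it vanishes at
$\theta=i\xi$ for all $\xi\in\R^n$. By Fourier inversion and Fubini's theorem,
for every $\psi\in C_c^\infty(\R^n)$,
\[
0=\int\big((d-y^\top g)\psi+g^\top\nabla\psi\big)\phi_1\,dy
=\int\big(d\,\psi\phi_1+g^\top\nabla(\psi\phi_1)\big)\,dy .
\]
Every test function has the form $\psi\phi_1$, so $d$ is a weak divergence of
$g$. Weak divergences are unique up to null sets, which gives the last claim.

\paragraph{Part (c).}
Translate so that $\theta=0$. Let $a=1/(4+4\beta)$, and choose $a'\in(a,1/4)$ and
$b>0$ such that $a\|y+z\|^2\le a'\|y\|^2+b\|z\|^2$ for all $y,z$. Put
$\alpha_*=\min\{1/(8b),\beta,1/4\}$ and
$f^*=\sup_{\alpha\le2\alpha_*}|f|*\phi_\alpha$. Suppose $\E[f(Y_\beta)^2]<\infty$,
so that $G(y)=|f(y)|e^{-a\|y\|^2}$ is in $L^2(\R^n)$. For $\alpha\le2\alpha_*$ we
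have $e^{b\|z\|^2}\phi_\alpha(z)\le C\phi_{2\alpha}(z)$, and so
$f^*(y)\le Ce^{a'\|y\|^2}\mathcal MG(y)$. Since $a'<1/4$,
\begin{equation}\label{eq:max}
\E\big[(1+\|Y\|)^2f^*(Y)^2\big]<\infty .
\end{equation}
Taking $f=\|g\|^2$ shows that $\sup_{\alpha\le\alpha_*}t_\alpha(Y)$ is square
integrable.

Suppose $g$ has a weak divergence with $\E[d(Y)^2]<\infty$. Use \eqref{eq:split}
with $h=1/(1+\|y\|)$. By \eqref{eq:max} with $f=\|g\|$, the supremum of the right
side over $\alpha\le\alpha_*$ is square integrable at $y=Y$. For $\|z\|\le h$, we
have $|\|y+z\|^2-\|y\|^2|\le3$. So the integral on the left is at most
$Ce^{\|y\|^2/4}\mathcal M\tilde d(y)$ in absolute value, where
$\tilde d(y)=d(y)e^{-\|y\|^2/4}$ is in $L^2(\R^n)$. This proves \eqref{eq:dom}.
Convergence in $L^2$ follows from (a) and dominated convergence.

Conversely, suppose $\Var(\CB^\infty_\alpha(g))$ is bounded along some sequence
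$\alpha\to0$, as it is when \eqref{eq:dom} holds. The means satisfy
$R_\alpha\le CR_\beta$, so $d_\alpha(Y)$ is bounded in $L^2$ along this sequence.
A subsequence converges weakly to some $d(Y)\in L^2$. For
$\psi\in C_c^\infty(\R^n)$, along this subsequence,
\[
\int d\,\psi\,dy=\lim\int d_\alpha\psi\,dy
=-\lim\int\langle g*\phi_\alpha,\nabla\psi\rangle\,dy
=-\int\langle g,\nabla\psi\rangle\,dy,
\]
where the last step uses domination by $\|g\|^*$. So $d$ is a weak divergence
with $\E[d(Y)^2]<\infty$. \qed

\section{Proof of Theorem \ref{thm:upper}}\label{app:upper}

Write $Z=Y-\theta$, $r=\sqrt R$, $\Delta=|\sqrt L-r|$, and $\delta_j=|S_j-r|$. We
use the fact that each moment of $(\chi^2_n-n)/\sqrt n$ is bounded uniformly in
$n$. Define $\Psi(t)=t^2\max\{t,r\}^2$ for $t\ge0$. This function is increasing,
with $4\Psi(t)\le\Psi(2t)\le16\Psi(t)$, and
\[
\Psi(|S-r|)\le(S^2-r^2)^2\le9\Psi(|S-r|)\quad\text{for all }S\ge0 .
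\]
In particular, $\E\Psi(\Delta)\le V$. Also $\Psi(\tau_0)\le\sqrt n\,R+n$. Since
$\hat S_0\ge0$, it suffices to bound $\E\Psi(e_0)$, where $e_j=|\hat S_j-r|$.

\paragraph{A single level.}
Fix $j<K$ and let $\alpha=\alpha_j$. Put $Y^\pm=Y\pm\sqrt\alpha\,\omega$, and
write $g(Y^\pm)-\theta=\ell_\pm v_\pm$, where $\ell_\pm\ge0$ and $v_\pm$ is a unit
vector determined by $Y^\pm$. The vector $Z\mp\omega/\sqrt\alpha$ is independent
of $Y^\pm$. Hence $\xi_\pm=\langle Z\mp\omega/\sqrt\alpha,v_\pm\rangle$ is
centered normal, with variance $1+1/\alpha\le2^{1-j}\tau_j^2$. With
$\zeta=\|Z\|^2-n$, expanding the squares gives
\[
\AC_\alpha(g)=\frac12\sum_\pm(\ell_\pm-\xi_\pm)^2-\frac12\sum_\pm\xi_\pm^2+\zeta .
\]
We have $|\sqrt{\max\{a+b,0\}}-\sqrt a|\le\sqrt{|b|}$ for $a\ge0$. Together with
the triangle inequality in $\R^2$, this yields
\begin{equation}\label{eq:delta}
\delta_j\le\max_\pm|\ell_\pm-r|+2\max_\pm|\xi_\pm|+\sqrt{|\zeta|}.
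\end{equation}
By Markov's inequality, the events $\{|\xi_\pm|>\tau_j/8\}$ and
$\{|\zeta|>\tau_j^2/16\}$ each have probability at most $C2^{-5j}$.

For the first term, let $Q=\|Y^\pm-\theta\|^2/(1+\alpha)\sim\chi_n^2$. The ratio
of the density of $Y^\pm$ to that of $Y$, evaluated at $Y^\pm$, is
\[
\exp\Big(\frac{\alpha Q}2-\frac n2\log(1+\alpha)\Big)
\le\exp\Big(\frac{\alpha(Q-n)}2+\frac{n\alpha^2}4\Big).
\]
This is at most $e^{3/4}<3$ unless $Q-n>1/\alpha=2^j\sqrt n$, an event of
probability at most $C2^{-5j}$. Therefore
$\P(|\ell_\pm-r|>\tau_j/2)\le3\P(\Delta>\tau_j/2)+C2^{-5j}$, and
\eqref{eq:delta} gives
\begin{equation}\label{eq:level}
\P(\delta_j>\tau_j)\le6\P(\Delta>\tau_j/2)+C2^{-5j},\qquad j<K .
\end{equation}

\paragraph{The recursion.}
By \eqref{eq:clip},
\[
e_j\le e_{j+1}+\tau_j\qquad\text{and}\qquad
e_j\le\max\{\delta_j,\ e_{j+1}-\tau_j\}.
\]
To see the second bound, suppose that $\hat S_j=\hat S_{j+1}+\tau_j<S_j$. If
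$\hat S_j\ge r$, then $e_j\le\delta_j$, and otherwise $e_j=e_{j+1}-\tau_j$.
Clipping at the lower endpoint is symmetric.

Since $\tau_{j+1}=2\tau_j$, the second bound shows by induction that
$e_j\le\tau_j$ whenever $\delta_i\le\tau_i$ for all $i\ge j$. Now let $j$ be the
largest index with $\delta_j>\tau_j$, if there is one. The first bound gives
$e_0\le\tau_{j+1}+\sum_{i\le j}\tau_i\le4\tau_j$ if $j<K$, and
$e_0\le\delta_K+\tau_K\le2\delta_K$ if $j=K$. Hence
\begin{equation}\label{eq:sum}
\Psi(e_0)\le\Psi(\tau_0)+\sum_{j<K}\Psi(4\tau_j)1\{\delta_j>\tau_j\}
+\Psi(2\delta_K)1\{\delta_K>\tau_K\}.
\end{equation}

\paragraph{Completing the proof.}
The growth bounds on $\Psi$ give
\[
\sum_j\Psi(4\tau_j)1\{\Delta>\tau_j/2\}\le\tfrac43\Psi(8\Delta)\le C\Psi(\Delta),
\qquad \sum_j\Psi(4\tau_j)2^{-5j}\le C\Psi(\tau_0).
\]
By \eqref{eq:level}, the sum in \eqref{eq:sum} thus has expectation at most
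$C(V+\Psi(\tau_0))$.

Next, $\delta_K\le\Delta+\|Z\|$ and $\tau_K\ge4\sqrt n$. So the last term in
\eqref{eq:sum} is at most $\Psi(4\Delta)+\Psi(4\|Z\|)1\{\|Z\|^2>4n\}$. We have
$\E\|Z\|^8\le Cn^4$ and $\P(\|Z\|^2>4n)\le Cn^{-4}$, so
$\E[\|Z\|^41\{\|Z\|^2>4n\}]\le C$ by Cauchy-Schwarz. As $\Psi(t)\le t^4+Rt^2$, the
last term has expectation at most $C(V+R+1)$. Adding these bounds proves
\eqref{eq:upper}. \qed

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

\subsection{Schemes and probes}

A \emph{scheme} of dimension $m$ is a finitely-valued random triple
$(x,\theta,W)$, where $x$ is a uniform sign, $\theta\in\{\pm\frac12\}^m$, and $W$
is side information. The observation is $O=(\theta+Z,W)$, where $Z\sim N(0,I_m)$
is independent of the triple. We write $\hat x=\E[x\mid O]$. A \emph{probe} is
given by bounded measurable functions $v$ (the intercept) and $u$ (the slope),
and its value is
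\[
T=v(O)+\langle u(O),\theta\rangle .
\]
Fix $\Lambda\ge1$, and put $\|T\|_\Lambda^2=\E[T^2]+\Lambda\E\|u\|^2$. No constant
below depends on $\Lambda$. A scheme has \emph{gain} $J>0$ if some probe satisfies
$\E[(x-\hat x)T]=1$ and $\|T\|_\Lambda^2\le1/J$. In that case the probe
$D=T-\E[T\mid O]$ satisfies
\begin{equation}\label{eq:D}
\E[D\mid O]=0,\qquad\E[xD]=1,\qquad\|D\|_\Lambda^2\le1/J,
\end{equation}
and in particular $J\le1$.

The \emph{basic scheme} has $m=1$, $\theta=x/2$, and no side information. Here
$\hat x=\tanh((\theta+Z)/2)$, so $\E[\hat x^2]\le5/16$. Rescaling the probe
$2\theta=x$ shows that the basic scheme has gain $1/(20\Lambda)$.

We use two lemmas, proved in Appendix \ref{app:lemmas}. The first increases the
gain. The second turns a constant gain into a nearly exact probe for a sign that
is still hidden.

\begin{lemma}\label{lem:code}
There are absolute constants $c_1\in(0,1]$ and $C_1$ such that, given a scheme of
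dimension $m$ and gain $J$, there is a scheme of dimension at most $C_1m/J$ and
gain $c_1\sqrt J$.
\end{lemma}

\begin{lemma}\label{lem:path}
Given $\epsilon\in(0,1)$ and a scheme of dimension $m$ and gain $J$, there are a
scheme $(s,\theta,W)$ of dimension at most $C(J\epsilon)^{-14}m$, and a probe $T$
for it with slope $u$, such that
\[
\E[\Var(s\mid O)]\ge1/2,\qquad\E(T-s)^2+\Lambda\E\|u\|^2\le\epsilon .
\]
\end{lemma}

\subsection{Proof of theorem}

\paragraph{Hiding a sign.}
Apply Lemma \ref{lem:code} repeatedly, starting from the basic scheme. The
dimensions and gains satisfy
\[
J_i\ge c_1^2(20\Lambda)^{-2^{-i}},\qquad
m_{i+1}/J_{i+1}^2\le(C_1/c_1^2)\,m_i/J_i^2 .
\]
After $\lceil\log_2\log_2(20\Lambda)\rceil$ steps, the gain is at least $c_1^2/2$
and the dimension is at most $C\Lambda^2(\log20\Lambda)^C$. Now apply Lemma
\ref{lem:path} with $\epsilon=1/(25A)$. Replace $u$ and $v$ by zero wherever
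$\Lambda\|u\|^2>1$. On that event the new squared error equals $1$, which is less
than the old value of $\Lambda\|u\|^2$. We obtain a scheme of dimension
$m\le CA^{14}\Lambda^2(\log20\Lambda)^C$ and a probe with
\begin{equation}\label{eq:final}
\E[\Var(s\mid O)]\ge1/2,\qquad\E(T-s)^2\le\epsilon,\qquad\|u\|\le\Lambda^{-1/2}.
\end{equation}

Let $\Lambda_0=c'\sqrt n/(A^7(\log2n)^{C'})$. For suitable absolute constants
$c'$ and $C'$, if $\Lambda_0\ge1$ then the choice $\Lambda=\Lambda_0$ gives
$m\le n-1$. If $\Lambda_0<1$, use instead the basic scheme and $T=2\theta$, which
satisfy \eqref{eq:final} with $\Lambda=1/4$. In both cases, $m\le n-1$ and
$\Lambda_0/4\le\Lambda\le n$.

We have $|s-\langle u,\theta\rangle|\le h:=1+\frac12\sqrt{n/\Lambda}$. Truncating
$v$ to $[-h,h]$ therefore cannot increase $|T-s|$, and it preserves
\eqref{eq:final}. After this truncation, $\sqrt\Lambda|v|$ and $\sqrt\Lambda|T|$
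are both at most $2\sqrt n\le\sqrt\rho/2$.

\paragraph{Constructing $g$.}
Pad $\theta$ with zeros to a vector in $\R^n$. The added coordinates of $Y$ are
independent noise. For each value $w$ of $W$, define
\[
g_w(y)=\Big(-\sqrt{\rho\Lambda}\,u,\ \
\sqrt{2\rho-\rho\Lambda\|u\|^2+2\sqrt{\rho\Lambda}\,v},\ \ 0,\dots,0\Big),
\]
with $u$ and $v$ evaluated at $((y_1,\dots,y_m),w)$. The quantity under the root
is nonnegative, and $g_w$ is bounded. The loss of $g_W$ is
\[
L=2\rho+m/4+2\sqrt{\rho\Lambda}\,T\in[\rho,4\rho].
\]
Let $f=\E[T\mid\theta,W]$. The risk and the loss variance of $g_W$ at $\theta$ are
\[
R=2\rho+m/4+2\sqrt{\rho\Lambda}\,f,\qquad V=4\rho\Lambda\Var(T\mid\theta,W).
\]
Since $Z$ is independent of $(s,\theta,W)$, we have
$\E(T-f)^2+\E(f-s)^2=\E(T-s)^2\le\epsilon$. Hence
\[
\E[\Var(R\mid Y,W)]\ge4\rho\Lambda\big(1/\sqrt2-\sqrt\epsilon\big)^2
\ge\rho\Lambda,
\qquad
\E[AV+\Lambda R/5]\le\big(\tfrac4{25}+\tfrac45\big)\rho\Lambda<\rho\Lambda .
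\]
So for some $w$, the first expectation exceeds the second conditionally on $W=w$.
Take $g=g_w$, and let $\Theta$ be the support of the law of $\theta$ given $W=w$.
Under this prior, the average mean squared error of any estimator is at least the
expected posterior variance of $R$, and thus exceeds the average of
$AV+\Lambda R/5$. The claimed inequality therefore holds at some
$\theta\in\Theta$. \qed

\subsection{Supporting lemmas}\label{app:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:code}]
Take $b=\lceil360^2/J\rceil$ independent copies of the scheme, with observations
$O_i$ and probes $D_i$ as in \eqref{eq:D}, having slopes $u_i$. Put
$\eta=(bJ)^{-1/2}\le1/360$ and $X=(x_1,\dots,x_b)$. For $z\in\{\pm1\}^b$, define
\[
w(z)=\prod_i(1+z_i\hat x_i)=2^b\,\P(X=z\mid O_1,\dots,O_b),\qquad
S(z)=\frac1b\sum_iz_iD_i .
\]
The squared norm of the slope of $S(z)$ is $U=b^{-2}\sum_i\|u_i\|^2$, whatever $z$
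is. Given the $b$ copies and their observations, let $X'$ be a fresh draw from
the product distribution $2^{-b}w$. The variables $x_iD_i$ are independent with
mean $1$, and the variables $x_i'D_i$ are independent with mean
$\E[\hat x_iD_i]=0$. So
\begin{equation}\label{eq:S}
\E(S(X)-1)^2\le\eta^2,\qquad\E[S(X')^2]\le\eta^2,\qquad\Lambda\E[U]\le\eta^2 .
\end{equation}

Conditioning on the observations shows that $\P(w(X)\le\lambda)\le\lambda$ for
$\lambda>0$, and likewise $\P(1+x_i\hat x_i\le\lambda)\le\lambda$. As
$1+x_i\hat x_i\le2$, the variable $\log_2w(X)$ is a sum of $b$ independent terms,
each with variance at most $C$. By Chebyshev's inequality, there is a set
$\mathcal T$ of at most $C\sqrt b$ nonnegative integers that contains
$t^*=\max\{0,\lceil\log_2w(X)\rceil\}$ with probability at least $3/4$. Put
$p=1/|\mathcal T|$.

\emph{The new scheme.} Independently of the above, draw a uniform sign $s$, a
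uniform $t\in\mathcal T$, and $M=2^t$ independent uniform words
$z^1,\dots,z^M\in\{\pm1\}^b$. If $s=1$, replace a uniformly chosen word by $X$.
Call the words that were not replaced \emph{decoys}. The new scheme has sign $s$
and mean $(\theta_1,\dots,\theta_b)$. Its side information consists of $t$, the
list of words, and $W_1,\dots,W_b$. The likelihood ratio of $s=1$ to $s=-1$ is
$\mathcal L=M^{-1}\sum_kw(z^k)$, so $1-\hat s=2/(1+\mathcal L)$.

Let $I(z)=1\{M/4\le w(z)\le M\}$, and consider the probe
\[
T=\sum_kI(z^k)S(z^k)=1\{s=1\}I(X)S(X)+F,
\]
where $F$ is the sum over decoys.

\emph{Moment bounds.} Let $h(z)\ge0$ depend only on $z$, the $b$ copies, and their
observations. For a given value of $w(z)$, at most three values of $t$ make
$I(z)=1$. Averaging over $t$ gives
\begin{equation}\label{eq:avg}
\E[I(X)h(X)]\le3p\,\E[h(X)],\qquad\E[I(X')h(X')]\le3p\,\E[h(X')].
\end{equation}
Let $\mathcal F$ be generated by $s$, $t$, the copies, and their observations, and
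let $\Sigma=\sum_{\text{decoys}}I(z^k)h(z^k)$. Given $\mathcal F$, the decoys are
independent and uniform. Since $MI(z)\le4w(z)I(z)$,
\[
\E[\Sigma\mid\mathcal F]\le4\E[I(X')h(X')\mid\mathcal F],\qquad
\E[\Sigma^2\mid\mathcal F]\le(4+16)\E[I(X')h(X')^2\mid\mathcal F].
\]
By \eqref{eq:avg}, $\E[\Sigma]\le12p\,\E[h(X')]$ and
$\E[\Sigma^2]\le60p\,\E[h(X')^2]$. Apply these bounds with $h=|S|$ to control the
value of $T$, and with $h=\sqrt U$ to control its slope. With \eqref{eq:S} and
\eqref{eq:avg}, this gives
\begin{equation}\label{eq:T}
\E|F|\le12p\eta,\qquad\E\big[I(X)|S(X)-1|\big]\le3p\eta,\qquad
\|T\|_\Lambda^2\le Cp .
\end{equation}

\emph{The gain.} We have $I(X)=1$ whenever $w(X)\ge1/4$ and $t=t^*$, so
$\E[I(X)]\ge p/2$. Each decoy has $\E[w(z^k)\mid\mathcal F]=1$. Thus
$\E[\mathcal L\mid\mathcal F]\le2$ on the event $\{s=1,\,I(X)=1\}$, and Jensen's
inequality gives
\[
\E\big[(s-\hat s)1\{s=1\}I(X)\big]\ge\tfrac12\cdot\tfrac23\,\E[I(X)]\ge p/6 .
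\]
By \eqref{eq:T} and $|s-\hat s|\le2$, we get
$\E[(s-\hat s)T]\ge p/6-30p\eta\ge p/12$. After rescaling $T$, the new scheme has
gain $(p/12)^2/(Cp)\ge c/\sqrt b\ge c_1\sqrt J$. Its dimension is $bm$.
\end{proof}

For the second lemma we use the main theorem of \citet{abbe2020}, which is as
follows. Put independent uniform signs on the vertices of a finite graph. For
each edge $e$, let $x_e$ be the product of the signs at its ends, and observe
$O_e$, the output of a channel with input $x_e$. Suppose the channels are
independent and symmetric, meaning that for each of them a measurable involution
exchanges the two output laws. Let $s$ be the product of the signs at two given
vertices. Then $\E[\E[s\mid(O_e)_e]^2]$ is at most the probability that these
vertices are connected when each edge $e$ is retained independently with
probability $\E[\E[x_e\mid O_e]^2]$.

\begin{proof}[Proof of Lemma \ref{lem:path}]
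Let $k=\lceil384/(J\epsilon)\rceil$ and $M=81k^7$. Take a complete graph on $M$
inner vertices, and add two terminals, each joined to all inner vertices. Assign
edge weights
\[
q_e=q_1:=(1-1/k)/M\ \text{ on inner edges},\qquad
q_e=q_0:=(2kM)^{-1/2}\ \text{ on edges at a terminal}.
\]
For a set $\pi$ of edges, write $q_\pi=\prod_{e\in\pi}q_e$. Put independent
uniform signs on the vertices, define $x_e$ as above, and let $s$ be the product
of the two terminal signs.

\emph{The new scheme.} Let $q=\E[\hat x^2]$ in the given scheme. Each edge
receives a block $\theta_e$ of $m$ coordinates. Independently for each edge, we
choose one of three cases, and record the choice in the side information.
\begin{enumerate}[(i)]
\item With probability $q_e$, take a fresh copy $(x',\theta',W')$ of the given
scheme, set $\theta_e=\theta'$, and reveal $W'$ and the sign $x_ex'$.
\item With probability $q_e(1-q)$, reveal the sign $x_e$.
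\item Otherwise, reveal nothing.
\end{enumerate}
In the last two cases, $\theta_e=(\frac12,\dots,\frac12)$. The total dimension is
at most $M^2m\le C(J\epsilon)^{-14}m$.

Each edge channel is symmetric under flipping the revealed sign, and
$\hat x_e=\E[x_e\mid O_e]$ satisfies $\E[\hat x_e^2]=q_eq+q_e(1-q)=q_e$. The
theorem just quoted and a union bound over paths give
\[
\E[\hat s^2]\le\sum_{l\ge0}M^{l+1}q_1^lq_0^2=kMq_0^2=1/2 .
\]
This is the first claim.

\emph{The probe.} In case (i), let $D_e=x_ex'D'$, where $D'$ is the probe
\eqref{eq:D} of the fresh copy. In the other cases, let $D_e=0$. Denote its slope
by $u_e$, and put $a_e=x_e\hat x_e$ and $d_e=x_eD_e$. The triple
$(a_e,d_e,\|u_e\|)$ does not depend on the vertex signs, so these triples are
independent across edges. They satisfy
\begin{equation}\label{eq:edge}
\E[a_e]=\E[a_e^2]=\E[d_e]=q_e,\qquad\E[a_ed_e]=0,\qquad
\E[d_e^2]+\Lambda\E\|u_e\|^2\le q_e/J .
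\end{equation}
Let $\mathcal P$ be the set of self-avoiding paths between the terminals with $l$
inner edges, $k\le l<2k$, viewed as edge sets. Define
\[
H_\pi=\frac1{|\pi|}\sum_{e\in\pi}D_e\prod_{f\in\pi\setminus e}\hat x_f,\qquad
\mu=\sum_{\pi\in\mathcal P}q_\pi,\qquad
T=\frac1\mu\sum_{\pi\in\mathcal P}H_\pi .
\]
For each such $l$ there are at least $M^{l+1}/2$ paths, and $(1-1/k)^l\ge1/16$.
So $\mu\ge1/64$. Since $\prod_{e\in\pi}x_e=s$, we have
$sH_\pi=|\pi|^{-1}\sum_{e\in\pi}d_e\prod_{f\in\pi\setminus e}a_f$. Hence
$\E[sH_\pi]=q_\pi$, $\E[sT]=1$, and $\E(T-s)^2=\Var(sT)$. Similarly, for
$e\in\pi$, block $e$ of the slope $u_\pi$ of $H_\pi$ is
$|\pi|^{-1}sx_eu_e\prod_{f\in\pi\setminus e}a_f$.

If $\pi\cap\pi'=\emptyset$, then $sH_\pi$ and $sH_{\pi'}$ are independent, and
$\langle u_\pi,u_{\pi'}\rangle=0$. In general, expanding and using
\eqref{eq:edge} shows that $\E[H_\pi H_{\pi'}]$ and
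$\Lambda\E\langle u_\pi,u_{\pi'}\rangle$ are each at most $q_{\pi\cup\pi'}/J$.
When $\pi=\pi'$, only terms with the same distinguished edge survive, and both
bounds improve by a factor $|\pi|\ge k$. Therefore
\begin{equation}\label{eq:pairs}
\E(T-s)^2+\Lambda\E\|u\|^2\le\frac2{J\mu^2}\sum_{\pi\in\mathcal P}q_\pi
\Big(\frac1k+\sum_{\pi'\ne\pi,\ \pi'\cap\pi\ne\emptyset}q_{\pi'\setminus\pi}\Big).
\end{equation}

\emph{Counting overlaps.} Fix $\pi$, and cut a path $\pi'$ in the inner sum at
each vertex of $\pi$ that it visits. Each piece is either an edge of $\pi$ or an
\emph{excursion}, which has its ends on $\pi$ but no edge or interior vertex on
$\pi$. There is at least one excursion, and none joins the two terminals. The
ordered list of oriented excursions determines $\pi'$, because elsewhere $\pi'$
follows $\pi$.

The excursions from one given vertex to another have total weight at most
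$\sum_{j\ge1}M^{j-1}q_1^j\le k/M$ if both vertices are inner, and at most
$q_0\sum_{j\ge0}(Mq_1)^j=kq_0$ if one is a terminal. Both bounds are at most
$\sqrt{k/M}=1/(9k^3)$. As $\pi$ has at most $3k$ vertices, all admissible oriented
excursions have total weight at most $1/k$. So the inner sum in \eqref{eq:pairs}
is at most $\sum_{i\ge1}k^{-i}\le2/k$. The right side of \eqref{eq:pairs} is then
at most $6/(J\mu k)\le384/(Jk)\le\epsilon$.
\end{proof}

\end{document}
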